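\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Nz}{\mathbb{N}_0}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\qx}{{q(\cdot)}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nm}[2]{\big\|#1\,|\,#2\big\|}
\newcommand{\step}[1]{\smallskip\underline{Step #1}:}

\begin{document}

\title{Entropy numbers of embeddings of Besov-Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the exact order of the entropy numbers of the compact embeddings between Besov-Morrey spaces, and between Triebel-Lizorkin-Morrey spaces, on bounded domains. For small differences of smoothness this order was known only up to a factor $k^\varepsilon$. We show that a logarithm is always present in that range and we compute its exponent, including on the critical line. There the coverings are built from the semimodular of the mixed Morrey-sequence spaces, which also allows variable fine indices. As an application we find the metric entropy, in the uniform norm, of the functions satisfying Morrey's Dirichlet growth condition.
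\end{abstract}

\maketitle

\section{Introduction}

Smoothness spaces modelled on Morrey spaces measure how regular a function is and, at the same time, how strongly its irregularities can concentrate. The Besov-Morrey spaces $\cN^s_{p,u,q}$ of Kozono and Yamazaki \cite{KY} and the Triebel-Lizorkin-Morrey spaces $\cE^s_{p,u,q}$ of Tang and Xu \cite{TX} arise from the classical scales when $L_p$ is replaced by the Morrey space $M_{p,u}$. The second scale contains the Sobolev-Morrey spaces, whose origin is Morrey's work on elliptic equations \cite{Mor}. An account of the theory can be found in \cite{Sick}. Almeida and Caetano \cite{AC} extended the first scale to variable indices by means of a semimodular on sequences of functions, following the approach of Almeida and H\"ast\"o \cite{AH} to variable Besov spaces.

The degree of compactness of an embedding is commonly measured by its entropy numbers $e_k$. For the classical spaces on a bounded domain of $\Rn$ the answer is simple. After the work of Kolmogorov and Tikhomirov \cite{KT} and of Birman and Solomyak \cite{BS}, Edmunds and Triebel \cite{ET} proved that every compact embedding between Besov or Triebel-Lizorkin spaces of smoothness $s_1$ and $s_2$ has $e_k\approx k^{-\delta}$, where $\delta=(s_1-s_2)/n$.

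The Morrey setting was investigated by Haroske and Skrzypczak. Put
\[
\theta:=1-\min\{1,\,p_1/p_2,\,u_1/u_2\}.
\]
The embedding of $\cN^{s_1}_{p_1,u_1,q_1}(\Omega)$ into $\cN^{s_2}_{p_2,u_2,q_2}(\Omega)$ is compact exactly when $\delta>\theta/u_1$, and the same holds in the scale $\cE$, see \cite{HS13,HS14}. In \cite{HS20} they recovered the classical order for large $\delta$ and discovered that the decay can be slower for small $\delta$. For this new regime they obtained estimates of the form
\begin{equation}\label{gap}
k^{-\alpha}\lesssim e_k\lesssim k^{-\alpha+\varepsilon},\qquad \varepsilon>0,
\end{equation}
with an explicit $\alpha\le\delta$. Related results for spaces of Besov type are in \cite{GHS}. To our knowledge, the gap in \eqref{gap} has not been closed.

In this paper we close it, and neither side of \eqref{gap} turns out to be sharp. For all constant parameters giving a compact embedding we prove that
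\[
e_k\approx
\begin{cases}
k^{-\delta} & \text{if } \delta>\theta/p_1,\\
k^{-\delta}(\log k)^\beta & \text{if } \delta=\theta/p_1,\\
\big(\frac{\log k}{k}\big)^{\alpha} & \text{if } \delta<\theta/p_1,
\end{cases}
\qquad \alpha=\frac{\delta-\theta/u_1}{1-p_1/u_1}.
\]
In the scale $\cE$ one has $\beta=\delta$. In the scale $\cN$ one has $\beta=\delta+(\delta+1/q_2-1/q_1)_+$ if $p_1/p_2\le u_1/u_2$, and $\beta=\delta+(1/q_2-1/q_1)_+$ otherwise. We also settle the case of the target $L_\infty$, which on the critical line $\delta=\theta/p_1$ does not follow from these formulas.

On the critical line about $\log k$ dyadic levels contribute equally, and here we rely on the construction of \cite{AC}. Its semimodular describes the unit ball by assigning a share $\lambda_j$ to each level, with $\sum_j\lambda_j\lesssim1$, and it lets each level select its own cube. For the upper estimates we use the shares to decide how many bits a level receives. For the lower estimates we build families whose members are distinguished, level by level, on cubes of different sizes. Both arguments work for variable $q_1(\cdot)$ and $q_2(\cdot)$.

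Other ingredients are classical. The rounding and counting on a single level are those behind Sch\"utt's theorem \cite{Sch}. Logarithms produced by many comparable levels are familiar from \cite{EN,KLSS}. We also use the Gilbert-Varshamov bound, Hedberg's splitting of a geometric sum \cite{Hed}, and the tree coding of \cite{BS,CDDD}. No entropy estimate from \cite{HS20} is needed.

The first part of the paper is discrete. It treats a single level (Section~\ref{sec:level}) and then the mixed Morrey-sequence spaces (Section~\ref{sec:seq}). The second part contains the main theorems on function spaces (Section~\ref{sec:main}) and the results for the uniform norm (Section~\ref{sec:uniform}). A wavelet characterization for variable $q$ is proved in the Appendix.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le c\,b$ with $c$ depending only on the fixed parameters and on the domain, and $a\approx b$ if also $b\lesssim a$. Further, $t_+:=\max\{t,0\}$, $\#A$ is the cardinality of $A$, and $N_j:=2^{jn}$. The dyadic cubes $Q_{jm}:=2^{-j}(m+[0,1)^n)$ are called the \emph{cells of level} $j$, and $Q_0:=[0,1)^n$. Functions are real-valued. The complex case follows by separating real and imaginary parts.

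\subsection{Mixed Morrey-sequence spaces}

For $0<p\le u\le\infty$ let
\[
\nm{f}{M_{p,u}}:=\sup_R|R|^{1/u-1/p}\nm{f}{L_p(R)},
\]
where $R$ runs over all dyadic cubes. Balls give an equivalent quasinorm. If $u=\infty$ we always take $p=\infty$, so that the space is $L_\infty$.

Let $\cQ$ be the class of all $q:\Rn\to(0,\infty]$ with $q^-:=\inf q>0$ and
\[
\Big|\frac1{q(x)}-\frac1{q(y)}\Big|\le\frac{c_{\log}(1/q)}{\log(\ee+1/|x-y|)},\qquad x,y\in\Rn.
\]
For such $q$,
\begin{equation}\label{freeze}
\lambda^{1/q(x)}\approx\lambda^{1/q(y)}\qquad\text{if } |x-y|\lesssim2^{-j}\text{ and } 2^{-j}\le\lambda\le4.
\end{equation}
Following \cite[Section~3]{AC}, we consider the semimodular
\[
\varrho\big((f_j)_j\big):=\sum_{j\ge0}\sup_R\,\inf\Big\{\lambda>0:\ |R|^{1/u-1/p}\nm{\lambda^{-1/\qx}f_j}{L_p(R)}\le1\Big\}
\]
and the quasinorm $\nm{(f_j)_j}{\ell_\qx(M_{p,u})}:=\inf\{\mu>0:\varrho((f_j/\mu)_j)\le1\}$. The quasinorm is at most one if and only if the semimodular is. For constant $q$ it is the iterated quasinorm. We shall use it only through the next lemma.

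\begin{lemma}\label{lem:shares}
Let $q\in\cQ$, $M:=M_{p,u}$ and $\|f\|:=\nm{(f_j)_j}{\ell_\qx(M)}$.
\begin{enumerate}
\item[(i)] If $\|f\|\le1$, there are $\lambda_j\ge2^{-j}$ with $\sum_j\lambda_j\le3$ and
\begin{equation}\label{shares}
\nm{\lambda_j^{-1/\qx}f_j}{M}\le1\qquad\text{for all } j.
\end{equation}
\item[(ii)] If \eqref{shares} holds with $\lambda_j>0$ and $\sum_j\lambda_j\le A$, where $A\ge1$, then $\|f\|\le A^{1/q^-}$.
\item[(iii)] If $L\ge1$ and $\Lambda\subset\Nz$ is finite with $\#\Lambda\ge L/4$, then $\|f\|\gtrsim\min_{j\in\Lambda}\nm{L^{1/\qx}f_j}{M}$.
\item[(iv)] $\sup_j\nm{f_j}{M}\lesssim\|f\|\lesssim\nm{(\|f_j\,|\,M\|)_j}{\ell_{q^-}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) add $2^{-j}$ to the $j$-th summand of $\varrho$. For (ii) note that $A^{-1/q^-}(\lambda_j/A)^{-1/\qx}\le\lambda_j^{-1/\qx}$. To get (iii), normalize $\|f\|=1$ and observe that some $j\in\Lambda$ has $\lambda_j\le12/L$ in (i). The first inequality of (iv) is (iii) with $L=1$. The second is clear if $q^-=\infty$. Otherwise normalize its right-hand side to be one, omit the vanishing terms, and use (ii) with $\lambda_j=\nm{f_j}{M}^{q^-}$.
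\end{proof}

\subsection{Function spaces and wavelets}

Let $\{\varphi_j\}$ be a smooth dyadic resolution of unity and $s\in\R$. The space $\cN^s_{p,u,\qx}$, $q\in\cQ$, consists of the tempered distributions $f$ for which the sequence $(2^{js}(\varphi_j\hat f)^\vee)_j$ belongs to $\ell_\qx(M_{p,u})$. For constant $q$ and $u<\infty$, the space $\cE^s_{p,u,q}$ is defined in the same way with $M_{p,u}(\ell_q)$, where the $\ell_q$-quasinorm is taken first. One has $\cN^s_{p,p,q}=B^s_{p,q}$ and
\begin{equation}\label{sandwich}
\cN^s_{p,u,\min\{p,q\}}\hookrightarrow\cE^s_{p,u,q}\hookrightarrow\cN^s_{p,u,\infty},
\end{equation}
see \cite{Sick}. Throughout, $\Omega\subset\Rn$ is a nonempty bounded open set. Spaces on $\Omega$ are defined by restriction and carry the quotient quasinorm.

Let $\psi^G$, $G\in\{0,1\}^n$, be tensor product Daubechies wavelets, with $\psi^0$ the scaling function. Put $\psi^G_{jm}:=\psi^G(2^j\cdot-m)$, where $G=0$ is admitted only for $j=0$. We write
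\[
c^G_{jm}:=2^{jn}\langle f,\psi^G_{jm}\rangle,\qquad x^G_j:=\sum_mc^G_{jm}\,\chi_{Q_{jm}}.
\]

\begin{proposition}\label{pro:wavelets}
Suppose that the wavelets have sufficiently many derivatives and vanishing moments. Then $f\mapsto(c^G_{jm})$ is an isomorphism of $\cN^s_{p,u,\qx}$ onto the space of coefficient families with
\[
\sum_G\nm{(2^{js}x_j^G)_j}{\ell_\qx(M_{p,u})}<\infty,
\]
and its inverse is $(c^G_{jm})\mapsto\sum c^G_{jm}\psi^G_{jm}$. The same holds for $\cE^s_{p,u,q}$ with $M_{p,u}(\ell_q)$.
\end{proposition}

For constant $q$ this is known, see \cite{Saw,Ros} (it is classical if $u=\infty$). The variable case is treated in the Appendix.

\subsection{Entropy numbers}

The entropy number $e_k(T)$ of an operator between quasi-Banach spaces is the infimum of all $\varepsilon>0$ such that the image of the unit ball is covered by $2^{k-1}$ balls of radius $\varepsilon$. If this image contains $2^k$ points with mutual distances at least $\varepsilon$, then $e_k(T)\gtrsim\varepsilon$. We always take $k\ge2$.

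All our rates have the form $k^{-a}(\log k)^b$, and $e_k$ is monotone. Hence constant factors in $k$ are irrelevant, and it suffices to prove an estimate along a sequence $k_J\to\infty$ with $k_{J+1}\approx k_J$. We say that a choice \emph{costs $H$ bits} if there are at most $2^H$ possibilities for it.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(i)] Let $t>0$ and $0<\tau\le1$. A set with at most $t/\tau$ elements has at most $(\ee/\tau)^t$ subsets with at most $t$ elements.
\item[(ii)] For integers $A\ge2$ and $L\ge1$, there are at least $A^{L/8}$ words of length $L$ over an alphabet of $A$ letters such that any two of them differ in at least $L/4$ places.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\sum_{l\le t}\binom ml\le\tau^{-t}(1+\tau)^m$. Part (ii) is the Gilbert-Varshamov bound. At most $1.76^L(A-1)^{L/4}$ words differ from a given one in fewer than $L/4$ places. Since $A\ge1.76\,(A-1)^{1/4}A^{1/8}$, a maximal family has the stated size.
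\end{proof}

\section{Morrey balls of step functions}\label{sec:level}

From now on $0<p_i\le u_i\le\infty$ for $i=1,2$, and $u_1<\infty$. We abbreviate
\[
M_i:=M_{p_i,u_i},\qquad p:=p_1,\qquad u:=u_1,\qquad \theta:=1-\min\{1,p/p_2,u/u_2\}.
\]
Two cases have to be distinguished:
\[
\text{(A)}\quad p_1/p_2\le u_1/u_2,\qquad\qquad\text{(B)}\quad p_1/p_2>u_1/u_2.
\]
Suppose that $\theta>0$. In case (A) we have $\theta=1-p/p_2$. In case (B) we have $\theta=1-u/u_2$ and $u_2<\infty$.

Let $V_j$ be the space of functions that vanish outside $Q_0$ and are constant on the cells of level $j$. Put $B_j:=\{z\in V_j:\nm z{M_1}\le1\}$. For functions vanishing outside $Q_0$, only cubes $R\subset Q_0$ matter in the Morrey quasinorms. In this section $j$ is fixed and $N:=N_j$.

\begin{lemma}\label{lem:interp}
If $z$ vanishes outside $Q_0$, then
\[
\nm{|z|^{1-\theta}\chi_{Q_0}}{M_2}\le\nm z{M_1}^{1-\theta},\qquad
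\nm z{M_2}\le\nm z{M_1}^{1-\theta}\nm z{L_\infty}^\theta .
\]
Every $z\in B_j$ satisfies $\nm z{L_p}\le1$, $\nm z{L_\infty}\le N^{1/u}$ and $\nm z{M_2}\le N^{\theta/u}$.
\end{lemma}

\begin{proof}
We have $(1-\theta)p_2\le p$ and $(1-\theta)/u\le1/u_2$. H\"older's inequality on each $R\subset Q_0$ gives the first estimate, and the second is a consequence. For the last assertion take for $R$ the cube $Q_0$ and the single cells.
\end{proof}

\subsection{Coverings}

Part (a) of the next result is obtained by rounding. The point of part (b) is that in case (B) the logarithm in (a) can be dropped, except when $h$ is close to its largest relevant value $N^{1/u}$.

\begin{proposition}\label{pro:cover}
Let $h>0$. There is a map $z\mapsto\hat z$ from $B_j$ to $V_j$ with
\[
|z-\hat z|\le|z|,\qquad\nm{z-\hat z}{M_2}\lesssim\min\{h,h^\theta\},
\]
such that $\hat z$ costs $H$ bits, where $H$ obeys the following bounds.
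\begin{enumerate}
\item[(a)] $H\lesssim N\log^2(\ee/h)$ if $h\le1$, $H\lesssim Nh^{-p}\log(\ee h)$ if $h\ge1$, and $H=0$ if $h\ge N^{1/u}$. In particular, $H\lesssim Nh^{-p}\log(\ee N)$ for every $h$.
\item[(b)] In case (B), with $\theta>0$ and $h\le N^{1/u}$, the map can be chosen so that
\[
H\lesssim Nh^{-p}\big(1+(h^u/N)^c\log(\ee N)\big),
\]
where $c>0$ depends only on the exponents.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\ge0$ let $E_i:=\{2^ih<|z|\le2^{i+1}h\}$. Since $\nm z{L_p}\le1$, this set consists of at most $n_i:=N\min\{1,(2^ih)^{-p}\}$ cells. To \emph{round} a value means to replace it by the nearest multiple of $h$ in the direction of zero. On a cell of $E_i$ the rounded value costs $i+2$ bits.

\step1 We prove (a). Let $\hat z$ be the rounding of $z$ on $\bigcup_iE_i$ and zero elsewhere. Then $|z-\hat z|\le\min\{|z|,h\}$. By Lemma~\ref{lem:interp} the error is at most $h^\theta$, and it is obviously at most $h$. Lemma~\ref{lem:count}(i) gives
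\[
H\lesssim\sum_{i\ge0}n_i\big(i+1+\log(N/n_i)\big),
\]
which implies the first two bounds. If $h\ge N^{1/u}$, all $E_i$ are empty.

\step2 We define the map in (b) and estimate the error. For $h\le1$ the claim is contained in (a), so let $1\le h\le N^{1/u}$. Put
\[
\sigma:=\frac1{p_2}-\frac u{p\,u_2},\qquad\tau_i:=2^{-2i/\sigma}.
\]
Condition (B) says precisely that $\sigma>0$. Let $v_i$ be the largest volume of a dyadic cube not exceeding $\max\{1/N,\,h^{-u}2^{-2iu_2}\}$. A dyadic cube $P\subset Q_0$ of volume $v_i$ is called \emph{$i$-heavy} if $|E_i\cap P|\ge\tau_i|P|$. Let $E_i'$ be the part of $E_i$ lying in $i$-heavy cubes, and let $E_i'':=E_i\setminus E_i'$. We take for $\hat z$ the rounding of $z$ on $\bigcup_iE_i'$ and zero elsewhere.

Outside $\bigcup_iE_i''$ we have $|z-\hat z|\le\min\{|z|,h\}$, as before. By the $\min\{1,p_2\}$-triangle inequality in $M_2$, it therefore suffices to show that
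\begin{equation}\label{light}
\nm{z\chi_{E_i''}}{M_2}\le2^{1-i}h^\theta .
\end{equation}
If $v_i=1/N$, then $E_i''$ is empty. So assume that $v_i>1/N$, whence $v_i\le h^{-u}2^{-2iu_2}$. Let $R\subset Q_0$ be dyadic, $d:=|E_i''\cap R|/|R|$ and $t:=2^ih$. We have to bound $2t\,|R|^{1/u_2}d^{1/p_2}$.

If $|R|\le v_i$, this quantity is at most $2t\,h^{-u/u_2}2^{-2i}=2^{1-i}h^\theta$. If $|R|>v_i$, then $d\le\tau_i$. Moreover $d\le t^{-p}|R|^{-p/u}$, because $z\in B_j$. Writing $d^{1/p_2}=d^\sigma d^{u/(pu_2)}$ and using one bound for each factor, we get
\[
2t\,|R|^{1/u_2}d^{1/p_2}\le2\,t^{1-u/u_2}\tau_i^\sigma=2\,t^\theta2^{-2i}\le2^{1-i}h^\theta .
\]
This proves \eqref{light}.

\step3 We count the possibilities. An $i$-heavy cube contains at least $\max\{1,Nv_i\tau_i\}$ cells of $E_i$. Also $(Nv_i\tau_i)^{-1}\le2^{n+ai}h^u/N$ with $a:=2u_2+2/\sigma$. With $c:=\min\{1,p/(2a)\}$, the number of $i$-heavy cubes is thus at most
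\[
m_i:=n_i\big(2^{n+ai}h^u/N\big)^c\lesssim Nh^{-p}(h^u/N)^c\,2^{-ip/2}.
\]
Their positions cost $m_i\log_2(N+1)$ bits. Their union has at most $n_i/\tau_i$ cells. Once it is known, the set $E_i'$ costs $n_i\log_2(\ee/\tau_i)$ bits by Lemma~\ref{lem:count}(i), and the rounded values cost $(i+2)n_i$ bits. Since $n_i=Nh^{-p}2^{-ip}$, summation over $i$ gives (b).
\end{proof}

\subsection{Separated sets}

\begin{proposition}\label{pro:pack}
Let $K$ be a power of $2^n$ with $N^{1-p/u}\le K\le N$.
\begin{enumerate}
\item[(a)] If $K<N$, there is $Z\subset B_j$ with $\log\#Z\gtrsim K\log(N/K)$ such that distinct $z,z'\in Z$ satisfy
\[
\nm{z-z'}{M_2}\gtrsim\max\big\{(N/K)^{1/p-1/p_2},\ N^{-1/u_2}(N/K)^{1/p}\big\}.
\]
\item[(b)] There is $Z\subset B_j$ with $\log\#Z\gtrsim K$ such that distinct $z,z'\in Z$ satisfy
\[
\nm{z-z'}{M_2}\gtrsim(N/K)^{(1-u/u_2)/p}.
\]
\end{enumerate}
\end{proposition}

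\begin{proof}
Let $K'$ and $1/v$ be powers of $2^n$ with $v^{p/u-1}\le K'\le1/v$. Divide $Q_0$ into $K'$ congruent dyadic cubes and select in each of them one dyadic cube of volume $v$. The union $S$ of the selected cubes satisfies
\begin{equation}\label{spread}
\nm{\chi_S}{M_1}\le(K'v)^{1/p}.
\end{equation}
Indeed, $S$ has density $K'v$ in every dyadic $R\subset Q_0$ with $|R|\ge1/K'$. For smaller $R$ we have $|S\cap R|\le\min\{v,|R|\}$, and so $|R|^{1/u-1/p}|S\cap R|^{1/p}\le v^{1/u}\le(K'v)^{1/p}$.

For (a) take $v=1/N$, $K'=K$ and $z=(N/K)^{1/p}\chi_S$. The possible sets $S$ are the words of length $K$ over an alphabet of $N/K$ letters. Let $Z$ correspond to the family from Lemma~\ref{lem:count}(ii). Two of its elements differ by $(N/K)^{1/p}$ on at least $K/4$ cells. Taking $R=Q_0$ gives the first lower bound, and taking one of these cells gives the second.

For (b) choose $v$ with $v\le(K/N)^{u/p}<2^nv$. Then $v\ge1/N$. Let $K'$ be the least power of $2^n$ with $K'\ge v^{p/u-1}$, so that $K'v\approx K/N$. Fix one set $S$ as above. It consists of about $K$ cells. Let $z=\pm(K'v)^{-1/p}$ on these cells and $z=0$ elsewhere, with sign patterns from Lemma~\ref{lem:count}(ii). Two patterns differ on at least a quarter of $S$, hence on at least a quarter of one selected cube $R$. This cube gives
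\[
\nm{z-z'}{M_2}\gtrsim(K'v)^{-1/p}v^{1/u_2}\approx(N/K)^{(1-u/u_2)/p}.\qedhere
\]
\end{proof}

\section{Entropy in mixed Morrey-sequence spaces}\label{sec:seq}

Let $q_1,q_2\in\cQ$, $\omega:=1/q_2-1/q_1$ and $\delta>\theta/u$. The spaces $b_1$ and $b_2$ consist of the sequences $x=(x_j)_{j\ge0}$, $x_j\in V_j$, with finite quasinorms
\[
\nm x{b_1}:=\nm{(N_j^\delta x_j)_j}{\ell_{q_1(\cdot)}(M_1)},\qquad\nm x{b_2}:=\nm{(x_j)_j}{\ell_{q_2(\cdot)}(M_2)}.
\]
If $\delta\le\theta/p$, then necessarily $\theta>0$ and $p<u$. In that situation we put, for $\kappa\in\R$,
\begin{equation}\label{exponents}
\alpha:=\frac{\delta-\theta/u}{1-p/u},\qquad
\beta(\kappa):=\begin{cases}\delta+(\delta+\kappa)_+&\text{in case (A)},\\ \delta+\kappa_+&\text{in case (B)}.\end{cases}
\end{equation}
Note that $\alpha=\delta$ when $\delta=\theta/p$. Finally, let
\[
r_k(\kappa):=\begin{cases}k^{-\delta}&\text{if }\delta>\theta/p,\\ k^{-\delta}(\log k)^{\beta(\kappa)}&\text{if }\delta=\theta/p,\\ (k^{-1}\log k)^\alpha&\text{if }\delta<\theta/p.\end{cases}
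\]

\subsection{Estimates from above}

\begin{theorem}\label{theo:upper}
Let $\kappa\in\R$ and $C_0\ge0$. Let $U$ be the set of all $x$ in the unit ball of $b_1$ such that, for every $j$,
\begin{equation}\label{support}
\omega\le\kappa+\frac{C_0}{j+1}\qquad\text{on }\{x_j\ne0\}.
\end{equation}
Then $U$ is covered by $2^k$ balls of $b_2$ of radius $\lesssim r_k(\kappa)$.
\end{theorem}

\begin{proof}
Let $x\in U$ and $J\ge1$. By Lemma~\ref{lem:shares}(iv), $cN_j^\delta x_j\in B_j$ for a constant $c>0$. Lemma~\ref{lem:interp} then gives $\nm{x_j}{M_2}\lesssim N_j^{\theta/u-\delta}$. Using Lemma~\ref{lem:shares}(iv) again, we see that
\begin{equation}\label{tail}
\text{discarding all levels $j>J$ causes an error}\ \lesssim N_J^{\theta/u-\delta}\ \text{in }b_2.
\end{equation}
In the first two steps we apply Proposition~\ref{pro:cover}(a) to $cN_j^\delta x_j$ with a suitable $h=h_j$. The errors will decay geometrically away from level $J$, so they can be added by Lemma~\ref{lem:shares}(iv).

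\step1 Let $\delta>\theta/p$. Choose $\gamma>1/p$ with $\theta\gamma<\delta$, and put
\[
h_j:=(N_j/N_J)^{\delta+1}\quad(j\le J),\qquad h_j:=(N_j/N_J)^\gamma\quad(j>J).
\]
The error on level $j$ is $\lesssim N_j^{-\delta}\min\{h_j,h_j^\theta\}\le N_J^{-\delta}2^{-c'|j-J|}$ for some $c'>0$. The number of bits is bounded by a multiple of
\[
\sum_{j\le J}N_j(J-j+1)^2+N_J\sum_{j>J}(N_j/N_J)^{1-\gamma p}(j-J+1)\lesssim N_J.
\]
Thus $k\approx N_J$ bits give the error $k^{-\delta}$.

\step2 Let $\delta<\theta/p$. Choose $\gamma$ with $\delta/\theta<\gamma<1/p$. Discard the levels $j>J$, and put $h_j:=N_J^{1/u}(N_j/N_J)^\gamma$ for $j\le J$. On level $j$ the error is
\[
\lesssim N_j^{-\delta}h_j^\theta=N_J^{\theta/u-\delta}(N_j/N_J)^{\gamma\theta-\delta},
\]
and the number of bits is $\lesssim JN_jh_j^{-p}=JN_J^{1-p/u}(N_j/N_J)^{1-\gamma p}$. Hence $k\approx JN_J^{1-p/u}$ bits give the error $N_J^{\theta/u-\delta}\approx(k^{-1}\log k)^\alpha$.

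\step3 Let $\delta=\theta/p$ and $K:=N_J^{1-p/u}$. The error in \eqref{tail} is then $K^{-\delta}$, and we may consider the levels $j\le J$ only.

Take the shares $\lambda_j$ of $(N_j^\delta x_j)_j$ from Lemma~\ref{lem:shares}(i) and increase each of them to the next multiple of $1/(J+1)$. Property \eqref{shares} is preserved, and now
\begin{equation}\label{profile}
\max\Big\{2^{-j},\frac1{J+1}\Big\}\le\lambda_j\le4,\qquad\sum_{j\le J}\lambda_j\le4.
\end{equation}
The profile $(\lambda_0,\dots,\lambda_J)$ costs $4(J+1)$ bits, which will be negligible. From now on it is fixed.

Let $w_j\in V_j$ agree with $\lambda_j^{1/q_1(\cdot)}$ at the centres of the cells in $Q_0$. By \eqref{freeze} and \eqref{shares}, $z_j:=cN_j^\delta x_j/w_j$ belongs to $B_j$ if the constant $c$ is small enough. We shall choose numbers
\begin{equation}\label{allocation}
K_j\gtrsim K\lambda_j^{-\kappa/\delta},
\end{equation}
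and apply Proposition~\ref{pro:cover} to $z_j$ with $h_j:=(N_j/K_j)^{1/p}$. Put $\hat x_j:=c^{-1}N_j^{-\delta}w_j\hat z_j$.

The function $x_j-\hat x_j$ vanishes wherever $x_j$ does. On the remaining set $\lambda_j^{-\omega}\lesssim\lambda_j^{-\kappa}$, by \eqref{support}, \eqref{profile} and the boundedness of $\omega$. Therefore
\[
\nm{\lambda_j^{-1/q_2(\cdot)}(x_j-\hat x_j)}{M_2}\lesssim\lambda_j^{-\kappa}N_j^{-\delta}h_j^\theta=\lambda_j^{-\kappa}K_j^{-\delta}\lesssim K^{-\delta}.
\]
So the shares of $x$ in $b_1$ serve as shares of the error in $b_2$. By Lemma~\ref{lem:shares}(ii) the total error is $\lesssim K^{-\delta}$.

\step4 It remains to choose the $K_j$. In case (A) take $K_j:=K\lambda_j^{-\kappa/\delta}$. By Proposition~\ref{pro:cover}(a) and \eqref{profile}, the number of bits is
\[
\lesssim J\sum_{j\le J}K_j=JK\sum_{j\le J}\lambda_j\,\lambda_j^{-(1+\kappa/\delta)}\lesssim KJ^{1+(1+\kappa/\delta)_+}.
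\]
In case (B) take $K_j:=K^*:=KJ^{\kappa_+/\delta}$ for all $j$. This satisfies \eqref{allocation} because of \eqref{profile}. Since $K^*\ge K$,
\[
h_j^u/N_j=\big(N_j^{1-p/u}/K^*\big)^{u/p}\le(N_j/N_J)^{u/p-1}\le1.
\]
By Proposition~\ref{pro:cover}(b) the number of bits is
\[
\lesssim K^*\sum_{j\le J}\Big(1+(N_j/N_J)^{c(u/p-1)}J\Big)\lesssim K^*J=KJ^{1+\kappa_+/\delta}.
\]
In both cases $k\approx KJ^{\beta(\kappa)/\delta}$ bits give the error $K^{-\delta}\approx k^{-\delta}(\log k)^{\beta(\kappa)}$.
\end{proof}

When the $\ell_q$-quasinorm is taken first, the fine indices have no effect, even on the critical line.

\begin{theorem}\label{theo:upperE}
Let $u_2<\infty$, $\delta=\theta/p>\theta/u$ and $0<q\le\infty$. The set of all $x=(x_j)_j$, $x_j\in V_j$, with $\nm{\sup_jN_j^\delta|x_j|}{M_1}\le1$ is covered by $2^k$ balls of $M_2(\ell_q)$ of radius $\lesssim(k^{-1}\log k)^\delta$.
\end{theorem}

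\begin{proof}
Let $F:=\sup_jN_j^\delta|x_j|$, $K:=N_J^{1-p/u}$ and $t_j:=N_j^{-\delta}(N_j/K)^{1/p}$. On the cells where $|x_j|>t_j$, round $x_j$ towards zero to a multiple of $t_j$. Replace it by zero on the other cells. Call the result $\hat x_j$. The number of retained cells is
\[
\int_{Q_0}\sum_jN_j\,\chi_{\{|x_j|>t_j\}}\le\int_{Q_0}\ \sum_{j:\,N_j<KF^p}N_j\le2K\int_{Q_0}F^p\le2K.
\]
By Lemma~\ref{lem:interp}, $|x_j|/t_j\le K^{1/p}N_j^{1/u-1/p}$. Hence all retained cells have level $j<J$, and the position and the value of each cost $\lesssim J$ bits. So $\hat x$ costs $\lesssim KJ$ bits.

Next, $|x_j-\hat x_j|\le N_j^{-\delta}\min\{F,(N_j/K)^{1/p}\}$. Since $u_2<\infty$, we have $\theta<1$, that is, $0<\delta<1/p$. Splitting the sum at $N_j\approx KF^p$ gives the pointwise estimate
\[
\nm{(x_j-\hat x_j)_j}{\ell_q}\lesssim K^{-\delta}F^{1-\theta}.
\]
By Lemma~\ref{lem:interp} the error is $\lesssim K^{-\delta}$.
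\end{proof}

\subsection{Estimates from below}

\begin{theorem}\label{theo:lower}
Suppose that $\omega\ge\kappa$ on $Q_0$. The unit ball of $b_1$ contains $2^k$ sequences, each with finitely many nonzero levels, whose mutual distances in $b_2$ are $\gtrsim r_k(\kappa)$.
\end{theorem}

\begin{proof}
\underline{Step 1}: We first use sequences whose only nonzero entry is $x_j=cN_j^{-\delta}z$ with $z\in B_j$, and apply Lemma~\ref{lem:shares}(iv). Proposition~\ref{pro:pack}(b) with $K=N_j$ gives the distance $N_j^{-\delta}$ for $k\approx N_j$. This settles the case $\delta>\theta/p$.

Now let $\delta\le\theta/p$ and let $j$ be large. Apply Proposition~\ref{pro:pack}(a) with the least admissible $K$. Then $N_j/K\approx N_j^{p/u}$, and the maximum appearing there is comparable to $N_j^{\theta/u}$. For $k\approx jN_j^{1-p/u}$ we obtain the distance
\begin{equation}\label{single}
N_j^{\theta/u-\delta}\approx(k^{-1}\log k)^\alpha.
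\end{equation}
This settles the case $\delta<\theta/p$. It also settles the case $\delta=\theta/p$ when $\beta(\kappa)=\delta$.

\step2 Let $\delta=\theta/p$. Fix $\eta>0$ with $1+\eta<(1-p/u)^{-1}$. For large $m$ put
\begin{equation}\label{levels}
K:=N_m,\qquad\Lambda:=\big\{j\in\Nz:(1+\eta)m\le j\le m(1-p/u)^{-1}\big\},\qquad L:=\#\Lambda\approx m.
\end{equation}
For $j\in\Lambda$ take $Z_j\subset B_j$ from Proposition~\ref{pro:pack}, using part (a) in case (A) and part (b) in case (B). In either case the mutual distances in $Z_j$ are $\gtrsim(N_j/K)^\delta$. After removing elements we may assume that all $Z_j$ have the same cardinality $A\ge2$, where $\log A\approx KL$ in case (A) and $\log A\approx K$ in case (B).

Let $w_j\in V_j$ agree with $L^{-1/q_1(\cdot)}$ at the centres of the cells in $Q_0$. To a word $(z_j)_{j\in\Lambda}\in\prod_{j\in\Lambda}Z_j$ we associate the sequence
\[
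x_j:=cN_j^{-\delta}w_jz_j\quad(j\in\Lambda),\qquad x_j:=0\quad(j\notin\Lambda).
\]
By \eqref{freeze} and Lemma~\ref{lem:shares}(ii), with all shares on $\Lambda$ equal to $1/L$, it lies in the unit ball of $b_1$ if $c$ is small.

Select at least $A^{L/8}$ words as in Lemma~\ref{lem:count}(ii). Two of the resulting sequences $x,x'$ differ on a set $\Lambda'$ of at least $L/4$ levels. By Lemma~\ref{lem:shares}(iii),
\[
\nm{x-x'}{b_2}\gtrsim\min_{j\in\Lambda'}N_j^{-\delta}\nm{L^{\omega(\cdot)}(z_j-z_j')}{M_2}\gtrsim L^\kappa K^{-\delta}.
\]
In case (A) we have $k\approx KL^2$, and the distance is $\gtrsim k^{-\delta}(\log k)^{2\delta+\kappa}$. In case (B) we have $k\approx KL$, and the distance is $\gtrsim k^{-\delta}(\log k)^{\delta+\kappa}$. Together with \eqref{single}, this is the claim.
\end{proof}

\begin{remark}
In case (B) the difference on level $j$ is detected by a cube of volume about $(K/N_j)^{u/p}$, which changes with $j$. These differences can be added because the supremum over cubes stands inside the sum defining $\varrho$.
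\end{remark}

\section{Embeddings on bounded domains}\label{sec:main}

We can now state the main results. The numbers $\alpha$ and $\beta(\kappa)$ are those of \eqref{exponents}, with $p=p_1$ and $u=u_1$.

\begin{theorem}\label{theo:N}
Let $s_i\in\R$, $0<p_i\le u_i\le\infty$, $u_1<\infty$ and $q_i\in\cQ$. Suppose that $\delta:=(s_1-s_2)/n>\theta/u_1$, and let $e_k$ be the entropy numbers of
\[
\cN^{s_1}_{p_1,u_1,q_1(\cdot)}(\Omega)\hookrightarrow\cN^{s_2}_{p_2,u_2,q_2(\cdot)}(\Omega).
\]
\begin{enumerate}
\item[(i)] If $\delta>\theta/p_1$, then $e_k\approx k^{-\delta}$.
\item[(ii)] If $\delta<\theta/p_1$, then $e_k\approx(k^{-1}\log k)^\alpha$.
\item[(iii)] If $\delta=\theta/p_1$ and $\kappa:=\sup_\Omega(1/q_2-1/q_1)$, then
\[
e_k\lesssim k^{-\delta}(\log k)^{\beta(\kappa)},
\]
and the exponent $\beta(\kappa)$ cannot be decreased. The estimate is two-sided if $1/q_2-1/q_1=\kappa$ on some ball in $\Omega$. In particular, it is two-sided for all constant $q_1$ and $q_2$.
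\end{enumerate}
\end{theorem}

\begin{proof}
We use one wavelet system for both spaces.

\step1 Upper estimates. Let $f$ lie in the unit ball of the source space and take an extension of quasinorm at most $2$. In its expansion keep only the wavelets whose supports meet $\Omega$. Their sum still restricts to $f$.

Group the remaining coefficients according to the type $G$ and to the cell of level zero containing $Q_{jm}$. The number of groups is bounded. Translate a group, together with the exponents, to $Q_0$, and multiply its $j$-th level by $2^{js_2}$. By Proposition~\ref{pro:wavelets} we obtain a sequence of bounded quasinorm in $b_1$. Its cells of level $j$ come from within distance $C2^{-j}$ of $\Omega$. So \eqref{support} holds, by the $\log$-H\"older continuity of $1/q_1$ and $1/q_2$.

Apply Theorem~\ref{theo:upper} to each group and return to functions by Proposition~\ref{pro:wavelets}. This yields $e_k\lesssim r_k(\kappa)$.

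\step2 Lower estimates. Fix $G\ne0$ and a dyadic cube $Q^*$ so small that $\psi^G_{jm}$ is supported in $\Omega$ whenever $Q_{jm}\subset Q^*$. Let $f$ be a finite combination of these wavelets. Every extension of $f|_\Omega$ has the same coefficients as $f$ at these indices. Hence, in both spaces, the quasinorm of $f|_\Omega$ is comparable to that of its coefficients.

A similarity taking $Q^*$ to $Q_0$ shifts the levels by a fixed amount and changes the quasinorms by bounded factors. Theorem~\ref{theo:lower} therefore gives $e_k\gtrsim r_k(\kappa')$ whenever $1/q_2-1/q_1\ge\kappa'$ on $Q^*$. This completes (i) and (ii). In (iii), continuity allows us to choose $Q^*$ for any $\kappa'<\kappa$. Under the additional hypothesis we can take $\kappa'=\kappa$.
\end{proof}

\begin{theorem}\label{theo:E}
Let $s_i\in\R$, $0<p_i\le u_i<\infty$, $0<q_i\le\infty$ and $\delta:=(s_1-s_2)/n>\theta/u_1$. Then
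\[
e_k\big(\cE^{s_1}_{p_1,u_1,q_1}(\Omega)\hookrightarrow\cE^{s_2}_{p_2,u_2,q_2}(\Omega)\big)\approx
\begin{cases}k^{-\delta}&\text{if }\delta>\theta/p_1,\\ (k^{-1}\log k)^\alpha&\text{if }\delta\le\theta/p_1.\end{cases}
\]
\end{theorem}

\begin{proof}
Off the critical line the claim follows from \eqref{sandwich} and Theorem~\ref{theo:N}. On the line the same argument gives the lower estimate, since $\beta(\kappa)\ge\delta=\alpha$. For the upper estimate repeat Step~1 of the previous proof, with Theorem~\ref{theo:upperE} in place of Theorem~\ref{theo:upper}.
\end{proof}

\begin{remark}
The classical order $k^{-\delta}$ thus holds exactly when $\delta>\theta/p_1$. The slower decay is not confined to $p_1<p_2$. It also occurs for $p_1\ge p_2$, provided that $p_1<u_1<u_2$.
\end{remark}

\begin{remark}\label{rem:other}
Parts (i) and (ii) of Theorem~\ref{theo:N} remain true if either space is replaced by one lying between $\cN^s_{p,u,q}$ and $\cN^s_{p,u,\infty}$ for some $q>0$. This covers embeddings from one scale into the other, the Besov-type spaces $B^{s,1/p-1/u}_{p,q}$ (cf.\ \cite{Sick}), and the targets $L_r$, $1\le r\le\infty$. On the critical line we do not treat mixed pairs or Besov-type spaces. Nor do we determine the exact order there for variable $q_i$ without the additional hypothesis in (iii).
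\end{remark}

\section{The uniform norm}\label{sec:uniform}

The space $L_\infty$ lies between $B^0_{\infty,1}$ and $B^0_{\infty,\infty}$. On the critical line these two targets may give different logarithms, so a separate argument is needed.

\begin{theorem}\label{theo:uniform}
Let $0<p\le u<\infty$, $0<q\le\infty$, $s>n/u$ and $p_*:=\min\{1,p\}$. Let either $X=\cN^s_{p,u,q}$ and $r:=q$, or $X=\cE^s_{p,u,q}$ and $r:=p$. Then
\[
e_k\big(X(\Omega)\hookrightarrow L_\infty(\Omega)\big)\approx
\begin{cases}
k^{-s/n}&\text{if } s>n/p,\\
k^{-1/p}(\log k)^{1/p+(1/p_*-1/r)_+}&\text{if } s=n/p,\\
(k^{-1}\log k)^{(s/n-1/u)/(1-p/u)}&\text{if } s<n/p.
\end{cases}
\]
\end{theorem}

\begin{proof}
For $s\ne n/p$ we use Remark~\ref{rem:other} with $\theta=1$. So let $s=n/p$, which forces $p<u$. Put $\mu:=(1/p_*-1/r)_+$.

\step1 The lower estimate. Apply Theorem~\ref{theo:N} with the target $B^0_{\infty,\infty}$. This is case (A), with $\delta=1/p$ and $\kappa=-1/q$. For the logarithm we get the exponent $1/p+(1/p-1/q)_+$ in the scale $\cN$ and, by \eqref{sandwich}, the exponent $1/p$ in the scale $\cE$. This is the claim if $p\le1$ or $r\le1$. It remains to obtain the exponent $1/p+1-1/r$.

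We work in a small dyadic cube inside $\Omega$, identified with $Q_0$ as before. Let $K,\Lambda,L$ be as in \eqref{levels} and $j_0:=\min\Lambda$. Take $\phi\in C_c^\infty((-\frac12,\frac12)^n)$ with $\phi(0)=1$ and sufficiently many vanishing moments. In each of the $K$ cells of level $m$ select one cell of level $j_0$, and let $Y$ be the set of the centres of the selected cells. Put
\[
f_Y:=\sum_{y\in Y}\sum_{j\in\Lambda}\phi\big(2^j(\cdot-y)\big).
\]
There are $2^k$ sets $Y$, with $k\approx KL$. If $y\in Y\setminus Y'$, then $f_Y(y)=L$ and $f_{Y'}(y)=0$. So the mutual distances in $L_\infty$ are at least $L$.

Let $S_j$ be the union of the cells of level $j$ that meet $Y$. By \eqref{spread}, $\nm{N_j^{1/p}\chi_{S_j}}{M_{p,u}}\le K^{1/p}$. The summands of $f_Y$ are fixed multiples of atoms. By the atomic decomposition theorem \cite{ST}, $\nm{f_Y}X$ is bounded by the quasinorm of $(N_j^{1/p}\chi_{S_j})_{j\in\Lambda}$ in $\ell_q(M_{p,u})$ or in $M_{p,u}(\ell_q)$, respectively. In the second case the $\ell_q$-quasinorm is pointwise $\lesssim(\sum_jN_j\chi_{S_j})^{1/p}$, because $N_j$ grows geometrically. In both cases $\nm{f_Y}X\lesssim K^{1/p}L^{1/r}$. Therefore
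\[
e_k\gtrsim K^{-1/p}L^{1-1/r}\approx k^{-1/p}(\log k)^{1/p+1-1/r}.
\]

\step2 Local approximation. Fix an integer $d>n/p$ and use wavelets of class $C^d$. Let $f$ be in the unit ball of $X(\Omega)$, expanded as in Step~1 of the proof of Theorem~\ref{theo:N}. Its coefficients satisfy $|c^G_{jm}|\lesssim2^{-j\gamma}$ with $\gamma:=n/p-n/u>0$. Let $g$ be the part of the expansion with $j\le J$. Then $|f-g|\lesssim2^{-J\gamma}$ on $\Omega$ and $|g|\lesssim1$. It suffices to approximate $g$ on one cell of level zero, say $Q_0$.

For a cell $Q\subset Q_0$ of level $\nu\le J$, let $E(Q)$ be the distance in $L_\infty(Q)$ from $g$ to the polynomials of degree less than $d$. Let $c_j(Q)$ be the largest modulus of a coefficient of level $j$ whose wavelet has support meeting $Q$. Taylor's formula gives
\begin{equation}\label{taylor}
E(Q)\lesssim\sum_{j\le\nu}2^{-(\nu-j)d}c_j(Q)+\sum_{\nu<j\le J}c_j(Q).
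\end{equation}
Since $d>\gamma$, it follows that $E(Q)\le\varepsilon:=C2^{-J\gamma}$ for all cells of level $J$. We claim that
\begin{equation}\label{energy}
\Big(\sum_{Q\text{ of level }\nu}E(Q)^p\Big)^{1/p}\lesssim J^\mu,\qquad 0\le\nu\le J.
\end{equation}
Put $a_j:=(\sum_{G,m}|c^G_{jm}|^p)^{1/p}$. Then $a_j\lesssim1$, and the sum of $c_j(Q)^p$ over the cells of level $\nu$ is $\lesssim2^{(\nu-j)_+n}a_j^p$. As $d>n/p$, the first sum in \eqref{taylor} contributes a bounded amount to \eqref{energy}.

In the scale $\cN$ we have $\nm{(a_j)_j}{\ell_q}\lesssim1$. The second sum then contributes at most a multiple of $(\sum_{j\le J}a_j^{p_*})^{1/p_*}\lesssim J^\mu$.

In the scale $\cE$ the function $F:=\sup_{j,G}N_j^{1/p}|x_j^G|$ has bounded $L_p$-quasinorm. For each $j>\nu$ choose one cell $P_j$ of level $j$ carrying the coefficient $c_j(Q)$. These cells lie in a fixed dilate $CQ$, and $F^p\ge c_j(Q)^p/|P_j|$ on $P_j$. Among the $j$ of a given parity, the sets $P_j\setminus\bigcup_{i\ge1}P_{j+2i}$ are disjoint and have measure at least $\frac23|P_j|$. Hence
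\[
\sum_{\nu<j\le J}c_j(Q)\le J^\mu\Big(\sum_{j>\nu}c_j(Q)^p\Big)^{1/p}\lesssim J^\mu\nm F{L_p(CQ)}.
\]
The cubes $CQ$ have bounded overlap, and \eqref{energy} follows.

\step3 Coding. Since $E$ is monotone under inclusion, the cells of level at most $J$ with $E(Q)>\varepsilon$ form a tree $T$. It is empty or rooted at $Q_0$, and it contains no cell of level $J$.

For every cell $Q$ fix a maximal $\varepsilon$-separated set $\Pi_Q$ of polynomials of degree less than $d$, in the norm of $L_\infty(Q)$. By comparison of volumes, a ball of radius $2^i\varepsilon$, $i\ge1$, contains at most $2^{Ci}$ of its points. If $Q$ is $Q_0$ or a child of a cell of $T$, choose $\pi_Q\in\Pi_Q$ with $\nm{g-\pi_Q}{L_\infty(Q)}\le E(Q)+\varepsilon$. Those among these cells that are not in $T$ partition $Q_0$. On this partition the piecewise polynomial $(\pi_Q)$ approximates $g$ within $2\varepsilon$.

For $Q\in T$ let $i(Q):=\lceil\log_2(E(Q)/\varepsilon)\rceil\ge1$, and let $i(Q):=0$ otherwise. If $Q'$ is a child of $Q\in T$, then
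\[
\nm{\pi_{Q'}-\pi_Q}{L_\infty(Q')}\le4E(Q)\le2^{i(Q)+2}\varepsilon.
\]
We first record $\pi_{Q_0}$, which costs $\lesssim J$ bits. Then we go down level by level. At each cell we record $i(Q)$ in unary notation. If $i(Q)\ge1$, we also record the polynomials of its children, which costs $\lesssim i(Q)$ bits. By \eqref{energy} the total length of the record is
\[
\lesssim J+\sum_{Q\in T}i(Q)\lesssim J+\varepsilon^{-p}\sum_{Q\in T}E(Q)^p\lesssim\varepsilon^{-p}J^{1+p\mu}.
\]
Thus $k\approx\varepsilon^{-p}J^{1+p\mu}$ bits give an error $\lesssim\varepsilon\approx k^{-1/p}(\log k)^{1/p+\mu}$.
\end{proof}

For $1<p\le u<\infty$, the space $\cE^1_{p,u,2}$ consists of the functions with $f,\nabla f\in M_{p,u}$, see \cite{Sick}. Taking $u=n/(1-\gamma)$ we obtain a quantitative form of Morrey's Dirichlet growth theorem.

\begin{corollary}
Let $0<\gamma<1$ and $1<p\le n/(1-\gamma)$. Consider the restrictions to $\Omega$ of all weakly differentiable functions with
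\[
\int_{B(x,\rho)}\big(|f|^p+|\nabla f|^p\big)\le\rho^{\,n-p+\gamma p},\qquad x\in\Rn,\quad\rho>0.
\]
Let $H(\varepsilon)$ be the logarithm of the least number of balls of radius $\varepsilon$ in $L_\infty(\Omega)$ that cover this class. Then, as $\varepsilon\to0$,
\[
H(\varepsilon)\approx\begin{cases}
\varepsilon^{-n}&\text{if } p>n,\\
\varepsilon^{-n}\log^n(1/\varepsilon)&\text{if } p=n,\\
\varepsilon^{-(n-p+\gamma p)/\gamma}\log(1/\varepsilon)&\text{if } p<n.
\end{cases}
\]
\end{corollary}

\section*{Appendix}

\subsection*{Proof of Proposition~\ref{pro:wavelets} for variable $q$}

We use the following results of \cite{AC}, specialized to constant $s,p,u$ and $q\in\cQ$. Let $\eta_{\nu,a}(y):=2^{\nu n}(1+2^\nu|y|)^{-a}$.
\begin{enumerate}
\item[(a)] \cite[Theorem~4.6]{AC} If $p\ge1$ and $a>n+c_{\log}(1/q)$, then $(g_\nu)_\nu\mapsto(\eta_{\nu,a}*g_\nu)_\nu$ is bounded on $\ell_\qx(M_{p,u})$.
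\item[(b)] \cite[Lemma~6.1]{AC} For $b>0$, the map $(g_\nu)_\nu\mapsto(\sum_\nu2^{-|j-\nu|b}|g_\nu|)_j$ is bounded on $\ell_\qx(M_{p,u})$.
\item[(c)] \cite[Theorems~7.6 and 7.9]{AC} Let $D$ be large. An atom $a_{\nu l}$ is a function supported in a fixed dilate of $Q_{\nu l}$, with $|\partial^\zeta a_{\nu l}|\le2^{\nu|\zeta|}$ for $|\zeta|\le D$ and, if $\nu\ge1$, with vanishing moments of order less than $D$. For coefficients $t_{\nu l}$ put $g_\nu:=\sum_lt_{\nu l}\chi_{Q_{\nu l}}$. Then
\[
\nm{\textstyle\sum_{\nu,l}t_{\nu l}a_{\nu l}}{\cN^s_{p,u,\qx}}\lesssim\nm{(2^{\nu s}g_\nu)_\nu}{\ell_\qx(M_{p,u})},
\]
and every $f\in\cN^s_{p,u,\qx}$ has such a representation for which the reverse estimate holds as well.
\end{enumerate}
The cubes in \cite{AC} are centred at the lattice points. This shift is immaterial, by (a) applied to a small power of $|g_\nu|$.

Take wavelets of class $C^D$ with $D$ vanishing moments. They are fixed multiples of atoms, so the synthesis map is bounded by (c). By Lemma~\ref{lem:shares}(iv), $\cN^s_{p,u,\qx}\hookrightarrow\cN^s_{p,u,\infty}$. Existence and uniqueness of the wavelet expansion therefore follow from the constant case, and it remains to estimate the coefficients.

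Write $f=\sum t_{\nu l}a_{\nu l}$ as in (c). The inner sums are locally finite and the outer sum converges in $\cN^{s-1}_{p,u,\infty}$, so we may pair it termwise with $\psi^G_{jm}$. Taylor's formula and the moment conditions give
\[
2^{jn}|\langle a_{\nu l},\psi^G_{jm}\rangle|\lesssim2^{-|j-\nu|D}.
\]
The pairing vanishes unless $1+2^\nu|y-2^{-\nu}l|\lesssim2^{(\nu-j)_+}$ for all $y\in Q_{jm}$. Choose $0<\tau<\min\{1,p\}$ and $a$ with $a\tau>n+\tau c_{\log}(1/q)$, and assume that $D>a+|s|$. Then
\begin{align*}
2^{js}|x_j^G(y)|&\lesssim\sum_\nu2^{-|j-\nu|(D-a-|s|)}\,2^{\nu s}\sum_l|t_{\nu l}|\big(1+2^\nu|y-2^{-\nu}l|\big)^{-a}\\
&\lesssim\sum_\nu2^{-|j-\nu|(D-a-|s|)}\Big(\eta_{\nu,a\tau}*|2^{\nu s}g_\nu|^\tau\Big)^{1/\tau}(y).
\end{align*}
Now apply (b), and then (a) with the exponents $p/\tau$, $u/\tau$ and $q/\tau$. This gives
\[
\nm{(2^{js}x^G_j)_j}{\ell_\qx(M_{p,u})}\lesssim\nm f{\cN^s_{p,u,\qx}},
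\]
as required.\qed

\end{document}
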